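# Effective interface conditions between a porous medium and an arbitrary Navier–Stokes flow, uniformly in the Reynolds number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Beavers–Joseph law and the law of forced infiltration have been justified for steady laminar flows, but they are also used for unsteady and turbulent ones. We prove that they are properties of the porous bed and do not depend on the flow regime. Near the flat surface of a periodic bed, in two or three dimensions, the local averages of every weak solution of the Navier–Stokes equations satisfy one set of interface conditions. These hold to any order in the ratio of scales, up to an inertial remainder of optimal order. For a channel driven by shear, a pressure gradient and forced infiltration, we bound the remainder for every Leray–Hopf solution. Up to an exponentially small term, the relative error in the mean slip law is at most a constant times the pore Reynolds number. The constant is independent of the Reynolds number of the channel and of the initial data.

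**Keywords.** Interface conditions, Beavers–Joseph law, forced infiltration, Leray–Hopf solutions, turbulence, boundary layers, homogenization

## 1 Introduction

This paper derives the interface conditions between a free fluid and a porous bed without assuming that the flow is steady, smooth or stable.

At the pore scale the fluid obeys the Navier–Stokes equations and sticks to a solid matrix of period $\varepsilon$. Macroscopic models replace the bed by Darcy's law and couple it to the free flow on an interface. A coupling condition is meant to be a constitutive law: it is computed once from the pore geometry and then applied to whatever flow occurs. The existing theorems cover much less than this.

For flows along the bed, the slip law is due to Beavers and Joseph [1] and Saffman [21]. Jäger and Mikelić proved it in [13], using their boundary layers from [12]. Marciniak-Czochra and Mikelić derived the accompanying pressure jump [18], and a nonlinear correction for a steady flow in a fracture [19]. For flows across the bed, Levy and Sanchez-Palencia [17] predicted a continuous normal velocity and a constant Darcy pressure. Carraro, Goll, Marciniak-Czochra and Mikelić [2] proved these conditions for the steady two-dimensional Stokes system. They also found a tangential slip proportional to the infiltration velocity, and a pressure slip. Their paper is our starting point.

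Conditions for general flow directions were obtained by Lācis, Sudhakar, Pasche and Bagheri [16, 22] and by Eggenweiler and Rybak [6]. The form of our leading-order conditions is theirs. Error estimates are proved in [7] for the steady two-dimensional Stokes system, assuming uniform bounds on derivatives of the macroscopic solution. For impermeable rough walls, Higaki [9] justified the Navier law for regular unsteady flows. Higaki and Prange [10] obtained a local wall law for steady solutions of arbitrary size, with constants that depend on this size. Among earlier results, [10] is the closest in spirit to ours.

The proofs for porous beds compare the microscopic flow with an expansion built on a given smooth macroscopic flow. They need that flow to be stable, so they do not reach turbulent regimes. Local regularity theory meets another obstacle: unsteady Stokes flows need not have locally bounded gradients at a wall [14].

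We obtain two kinds of results. Theorem 1 is local and applies to every weak solution, whatever the outer boundary conditions. It gives the interface conditions to all orders, with an error controlled by the dissipation near the interface. Theorems 2 and 3 bound this error for all Leray–Hopf solutions in a channel. For example, let a plate at height $h$ move with speed $U$ above the bed. If $\varepsilon U/\nu$ is below a geometric constant, the mean slip velocity $U_s$ and the mean shear stress $\tau$ satisfy

$$\Big|U_s-\frac{\varepsilon}{\nu}\Lambda\tau\Big|\le C\Big(\frac{\varepsilon U}{\nu}+e^{-ch/\varepsilon}\Big)\frac{\varepsilon}{\nu}|\tau| .$$

Here $\Lambda$ is the slip tensor computed from the Stokes boundary layer, and the Reynolds number $Uh/\nu$ may be arbitrarily large. We know of no earlier justification of a porous interface law with this uniformity.

The proof uses no macroscopic reference flow. We average the solution over lattice translations and over time. The average satisfies the two-scale equations exactly, and it varies slowly because derivatives fall on the averaging kernel. This is a smoothed form of periodic unfolding [3], related to the two-scale Fourier transform [25]. The kernel includes a cell average, as in [20]. For the channel we use the background method of Hopf [11] and of Doering and Constantin [4], applied to wall suction in [5]. The idea of controlling wall quantities by the nearby dissipation goes back to Kato [15]; see also [24].

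Our interface is flat and aligned with the lattice, as in [2]. We prove that the true flow satisfies the effective laws. We do not claim that it stays close to a single trajectory of the effective model, which cannot be expected for unstable flows.

Section 2 gives the setting and the theorems. Section 3 constructs the boundary layers. Sections 4 and 5 contain the proofs of the theorems.

## 2 Problem setting and main results

### 2.1 Definition of the geometry

Let $d\in\{2,3\}$ and $x=(x',x_d)$. Horizontal vectors are identified with vectors of $\mathbb R^d$ whose last component vanishes.

Let $E_s\subset\mathbb R^d$ be closed and $\mathbb Z^d$-periodic, with nonempty interior. Put $E_F=\mathbb R^d\setminus E_s$, $Y=(0,1)^d$ and $Y_F=Y\cap E_F$. We assume that $Y_F$ is a connected Lipschitz domain, that $E_F$ meets each open face of $Y$, and that

$$\mathcal O=\mathbb R^d\setminus\big(E_s\cap\{y_d\le0\}\big)$$

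has a Lipschitz boundary. This allows isolated grains and, for $d=3$, a connected skeleton. The fluid occupies $\varepsilon\mathcal O$, and the interface is $\Sigma=\{x_d=0\}$. Velocities are extended by zero to the solid.

The boundary layer strip is $Z=\mathcal O/\mathbb Z^{d-1}$, with layers $Z_k=Z\cap\{k<y_d<k+1\}$. We write $\|\cdot\|_k$ for the norm of $L^2(Z_k)$ and $\langle g\rangle(y_d)$ for the horizontal mean of a periodic function.

### 2.2 The microscopic model

The flow is governed by

$$\partial_tu+\operatorname{div}(u\otimes u)-\nu\Delta u+\nabla p=0,\quad \operatorname{div}u=0\ \text{ in }\varepsilon\mathcal O,\qquad u=0\ \text{ on the solid}. \tag{2.1}$$

A *weak solution* in a space–time box is a distributional solution with $u,\nabla u\in L^2$. The pressure is only a distribution, and no energy inequality is required. A constant force $f$ is included by replacing $p$ with $p-f\cdot x$.

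**Averages.** Fix $0\le\eta\in C_c^\infty(-1,1)$ with integral one. For an averaging length $\ell\ge\varepsilon$ set

$$\rho(x',t)=\frac{\nu}{\ell^{d+1}}\,\eta\Big(\frac{\nu t}{\ell^2}\Big)\int_{(-\frac12,\frac12)^{d-1}}\prod_{i<d}\eta\Big(\frac{x_i+\varepsilon z_i}{\ell}\Big)dz .$$

Let $\bar g=\rho*g$ be the convolution in $(x',t)$. A finer average, which keeps the position $y\in Z$ inside the pores, is

$$Sg(x',t,y)=\varepsilon^{d-1}\sum_{k'\in\mathbb Z^{d-1}}\int\rho\big(x'-\varepsilon(y'+k'),t-s\big)\,g\big(\varepsilon(y+k'),s\big)\,ds . \tag{2.2}$$

It is periodic in $y'$, and $\langle Sg\rangle=\bar g$ at height $\varepsilon y_d$. The averaged traction on the interface is

$$T=(T',T_d)=\lim_{x_d\downarrow0}\ \overline{\nu\,\partial_du-p\,e_d-u_d\,u}\,. \tag{2.3}$$

The limit exists for every weak solution, by Proposition 8.

Let $h/\varepsilon\ge2$ be an integer. To a point $(x_0',t_0)$ we attach the box

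$$Q=\{|x'-x_0'|_\infty<4\ell,\ |x_d|<h,\ |t-t_0|<\ell^2/\nu\}$$

and the velocity $q=q(x_0',t_0)\ge0$ given by

$$q^2=\frac{\varepsilon\nu}{\ell^{d+1}}\int_Qe^{-\gamma|x_d|/(2\varepsilon)}|\nabla u|^2\,dx\,dt . \tag{2.4}$$

The constant $\gamma>0$ is fixed in Section 2.3. Thus $q$ is essentially $\varepsilon$ times the root mean square shear within a few pores of $\Sigma$.

**The channel.** The global results concern the domain $\varepsilon\mathcal O\cap\{|x_d|<h\}$, with horizontal period $L\in\varepsilon\mathbb N$. The flow is driven by a constant horizontal force $f$ and by the boundary conditions

$$u=U_h+Ve_d\ \text{ on }\{x_d=h\},\qquad u=V\zeta(x/\varepsilon)\ \text{ on }\{x_d=-h\}. \tag{2.5}$$

Here $U_h$ is a constant horizontal velocity and $V$ is a constant infiltration velocity of either sign. The fixed field $\zeta\in H^1_{loc}$ is $\mathbb Z^d$-periodic and solenoidal, vanishes on $E_s$, and has $\int_Y\zeta_d=1$.

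Let $\Xi\in H^1$ be a steady solenoidal extension of (2.5) which vanishes on the solid. A *Leray–Hopf solution* is a weak solution with $L$-periodic velocity and pressure, weakly continuous in $L^2$, such that $z=u-\Xi$ lies in $L^\infty_tL^2\cap L^2_tH_0^1$ on bounded time intervals and

$$\tfrac12\|z(t)\|^2+\int_s^t\!\!\int\big(\nabla u:\nabla z+(u\cdot\nabla\Xi)\cdot z-f\cdot z\big)\le\tfrac12\|z(s)\|^2 \tag{2.6}$$

for $s=0$, for almost every $s>0$, and for all $t>s$. Testing the equation with the difference of two extensions shows that (2.6) does not depend on $\Xi$.

We write $[\![g]\!]$ for the mean of $g(x',t)$ over a horizontal period and over long times. The infinite-time limit is a fixed generalized limit, that is, a positive linear extension of the ordinary one. The mean slip velocity, bulk velocity and interfacial shear stress are

$$U_s=[\![u'|_\Sigma]\!],\qquad U_b=\Big[\!\!\Big[\frac1h\int_0^hu'\,dx_d\Big]\!\!\Big],\qquad \tau=\Big[\!\!\Big[\frac1h\int_0^h(\nu\partial_du'-u_du')\,dx_d\Big]\!\!\Big]+\frac{hf}2 .$$

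We shall see that $\tau=[\![T']\!]$ for every $\ell$.

### 2.3 The boundary layers and effective coefficients

For $\xi\in\mathbb R^d$, let $(w^\xi,\pi^\xi)$ be the periodic solution of

$$-\Delta w^\xi+\nabla\pi^\xi=\xi,\quad\operatorname{div}w^\xi=0\ \text{ in }E_F,\qquad w^\xi=0\ \text{ on }E_s,\qquad\int_{Y_F}\pi^\xi=0 .$$

The permeability, defined by $K\xi=\int_Yw^\xi$, is symmetric and positive definite.

All our boundary layers solve one problem in $Z$. Given a matrix field $F$, a vector field $g$, a function $\lambda$, a horizontal vector $\sigma$ and a number $b$, we seek $(v,\pi)$, with $v=0$ on the solid, such that

$$\begin{gathered}-\operatorname{div}(\nabla v-\pi I-F)=g,\qquad\operatorname{div}v=\lambda\quad\text{in }Z,\\ \langle(\nabla v-\pi I-F)e_d\rangle(0+)=\sigma,\qquad\langle v_d\rangle(0)=b .\end{gathered} \tag{2.7}$$

The trace at $0+$ exists, because the mean traction has derivative $-\langle g\rangle$ in $y_d>0$. We allow slow exponential growth and set

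$$|g|_\gamma=\sum_{k\in\mathbb Z}e^{-\gamma|k|}\|g\|_k,\qquad\|(v,\pi)\|_X=|v|_\gamma+|\nabla v|_\gamma+|\pi|_\gamma .$$

In Section 3 we find $\gamma_0>0$ such that the following holds for each $\gamma\in(0,\gamma_0)$. We fix such a $\gamma$, which may be arbitrarily small.

**(B1)** Problem (2.7) has a unique solution in $X$, and

$$\|(v,\pi)\|_X\le C\big(|F|_\gamma+|g|_\gamma+|\lambda|_\gamma+|\sigma|+|b|\big).$$

**(B2)** For $a=(\sigma,b,G)$, with $G$ a horizontal vector, let $B_0a=(\beta,\omega)$ be the solution with $F=0$, $\lambda=0$ and $g=G$. Define $\Lambda$, $m$ and $K^{bl}$ by

$$\langle\beta'\rangle(0)=\Lambda\sigma+mb+K^{bl}G .$$

Then $\Lambda$ is symmetric and positive definite. Moreover, there are $r\in\mathbb R$ and $\kappa\in\mathbb R^{d-1}$ with the following property. If $\xi'=G$, $(K\xi)_d=b$ and $c(a)=-m\cdot\sigma+rb+\kappa\cdot G$, then

$$\|\beta-w^\xi\|_{H^1(Z_{-k})}+\|\omega-\pi^\xi+\xi_dy_d-c(a)\|_{-k}\le Ce^{-\gamma_0k}|a|,\qquad k\ge1. \tag{2.8}$$

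We denote by $(\beta^j,\omega^j)$, $j<d$, the shear layers $B_0(e_j,0,0)$, and by $(\beta^d,\omega^d)$ the infiltration layer $B_0(0,1,0)$.

For the higher-order layers, put $\partial=\varepsilon\nabla_{x'}$ and $\partial_0=\varepsilon^2\nu^{-1}\partial_t$. For $\mu=(\alpha,j)$ write $D^\mu=\partial^\alpha\partial_0^j$ and $[\mu]=|\alpha|+2j$. If $W=(v,\pi)$ is an $X$-valued function of $(x',t)$, let $\mathcal MW$ be the solution of (2.7) with $F=0$, $\sigma=0$, $b=0$ and

$$g=2(\partial\cdot\nabla_y)v+(\partial\cdot\partial)v-\partial_0v-\partial\pi,\qquad\lambda=-\partial\cdot v . \tag{2.9}$$

By (B1), $\mathcal M=\sum_{1\le[\mu]\le2}M_\mu D^\mu$ with bounded operators $M_\mu$ on $X$. The identity of formal series

$$\sum_\mu B_\mu D^\mu=\sum_{n\ge0}\mathcal M^nB_0 \tag{2.10}$$

defines linear maps $B_\mu:\mathbb R^{2d-1}\to X$. They depend only on the pore geometry.

### 2.4 The macroscopic model

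The effective model consists of the Navier–Stokes equations above $\Sigma$, Darcy's law

$$u^D=-\frac{\varepsilon^2}{\nu}K\nabla P,\qquad\operatorname{div}u^D=0$$

below $\Sigma$, and three conditions on $\Sigma$:

$$\bar u_d=u_d^D, \tag{2.11}$$

$$\bar u'=\frac\varepsilon\nu\Lambda T'+m\,\bar u_d+\frac{\varepsilon^2}\nu K^{bl}\nabla'T_d, \tag{2.12}$$

$$P=-T_d-m\cdot T'+\frac\nu\varepsilon\,r\,\bar u_d+\varepsilon\,\kappa\cdot\nabla'T_d . \tag{2.13}$$

The first term in (2.12) is Saffman's law. The second is the infiltration slip of [2], in whose notation $m=-C_1^{2,bl}/K_{22}$. The third replaces the Darcy velocity in the original law of Beavers and Joseph. In (2.13), the term $m\cdot T'$ is the pressure jump of [18], and the next term is the pressure slip of [2].

### 2.5 The main results

Constants depend only on the pore geometry and on $\eta$, $\gamma$, $\zeta$ and the order $N$. They never depend on $\varepsilon$, $\nu$, $\ell$, $h$, $L$ or the solution.

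**Theorem 1.** *Let $(u,p)$ be any weak solution of (2.1) in $Q$, and let $N\ge0$. Put*

$$a=\Big(\frac\varepsilon\nu T',\ \bar u_d|_\Sigma,\ \frac{\varepsilon^2}\nu\nabla'T_d\Big),\qquad\mathcal E_N=\Big[\Big(\frac\varepsilon\ell\Big)^{N+1}+e^{-\gamma h/(2\varepsilon)}+\frac{\varepsilon q}\nu\Big]q .$$

*Then, at $(x_0',t_0)$,*

$$\Big\|\Big(Su,\frac\varepsilon\nu(Sp+T_d)\Big)-\sum_{[\mu]\le N}B_\mu D^\mu a\Big\|_X\le C\mathcal E_N, \tag{2.14}$$

*where the norm is restricted to $|y_d|<h/\varepsilon-1$. In particular,*

$$\Big|\bar u'|_\Sigma-\frac\varepsilon\nu\Lambda T'-m\,\bar u_d|_\Sigma-\frac{\varepsilon^2}\nu K^{bl}\nabla'T_d\Big|\le C\mathcal E_0 . \tag{2.15}$$

*Let $P_\Sigma$ be the right-hand side of (2.13). Define $\Gamma\in\mathbb R^d$ by $\Gamma'=-\nabla'T_d$ and $-\varepsilon^2\nu^{-1}(K\Gamma)_d=\bar u_d|_\Sigma$. Then, for $1\le k<h/\varepsilon$,*

$$\Big\|Su+\frac{\varepsilon^2}\nu w^\Gamma\Big\|_{H^1(Z_{-k})}+\frac\varepsilon\nu\big\|Sp-P_\Sigma-\varepsilon y_d\Gamma_d+\varepsilon\pi^\Gamma\big\|_{-k}\le C\big(e^{-\gamma_0k}q+e^{\gamma k}\mathcal E_0\big). \tag{2.16}$$

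Estimate (2.16) expresses (2.11) and (2.13). Just below the boundary layer the flow is a two-scale Darcy flow. Its normal flux is $\bar u_d|_\Sigma$, and its pressure, extrapolated to the interface, is $P_\Sigma$. Deeper in the bed Darcy's law holds in the same sense, by Proposition 9.

For the channel we introduce an outer velocity, an interfacial velocity and the pore Reynolds number:

$$U=|U_h|+|V|+\frac{\varepsilon^2|f|}\nu+|U_b|,\qquad U_*=|V|+\frac\varepsilon\nu\big(|\tau|+h|f|\big),\qquad\mathrm{Re}_p=\frac{\varepsilon U}\nu .$$

When $f=0$ the term $|U_b|$ is omitted, so that $U$ is determined by the boundary data.

**Theorem 2.** *There is $c_0>0$ such that every Leray–Hopf solution in the channel with $\mathrm{Re}_p\le c_0$ satisfies*

$$[\![\mathcal E_N]\!]\le C\Big(\frac\varepsilon\ell\Big)^{N+1}\sqrt{UU_*}+C\big(\mathrm{Re}_p+e^{-\gamma h/(4\varepsilon)}\big)U_* \tag{2.17}$$

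*for all $\ell\ge\varepsilon$, and*

$$\Big|U_s-\frac\varepsilon\nu\Lambda\tau-mV-\frac{\varepsilon^2}\nu K^{bl}f\Big|\le C\big(\mathrm{Re}_p+e^{-\gamma h/(4\varepsilon)}\big)U_* . \tag{2.18}$$

The last theorem gives the infiltration law of [2], for the data (2.5), at every Reynolds number of the channel. Its error bounds involve only the data.

**Theorem 3.** *If in addition $f=0$, then $|\tau|\le C(U^2+\nu U/h)$ and*

$$|U_s-mV|\le C\Big(\mathrm{Re}_p+\frac\varepsilon h\Big)U,\qquad\big[\!\big[\,|u-V\beta^d(x/\varepsilon)|^2\big|_\Sigma\big]\!\big]\le C\Big(\mathrm{Re}_p+\frac\varepsilon h\Big)U^2 . \tag{2.19}$$

**Remark 4.** The laws hold locally in space and time, and not only for the mean flow. Put $\ell_*=(\varepsilon\nu/U_*)^{1/2}$. For $V=0$ and $f=0$ this is the viscous length $\nu/\sqrt{|\tau|}$ of wall turbulence. We have

$$(\varepsilon/\ell)\sqrt{UU_*}=(\ell_*/\ell)\,\mathrm{Re}_p^{1/2}\,U_* .$$

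So, at the resolution $\ell=\max(\varepsilon,\ell_*)$, the mean absolute error in (2.12) is at most $C(\mathrm{Re}_p^{1/2}+e^{-\gamma h/(4\varepsilon)})U_*$.

**Remark 5.** The term $\varepsilon q^2/\nu$ in (2.14) is of optimal order for every admissible geometry; see Corollary 11.

**Remark 6.** Theorem 1 applies in any domain which contains a flat piece of the bed. By Fubini's theorem, $\iint q^2\,dx'dt\le C\varepsilon\iint|\nabla u|^2\,dx\,dt$. Hence, for fixed $\nu$, $\ell$ and $h$, any family of weak solutions with bounded dissipation has $\mathcal E_1=O(\varepsilon^2)$ in $L^1_{loc}$.

## 3 Construction of the boundary layers

The exponential decay of such layers goes back to [12]. We give a proof adapted to our geometry and to growing data.

### 3.1 Saint-Venant estimates

We use three local facts; see [8, 23]. First, if $v$ vanishes on the solid, the inequalities of Poincaré and Sobolev give

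$$\|v\|_{H^1(Y+(k',k))}+\|v\|_{L^4(Y+(k',k))}\le C\sum_{j\in I_k}\|\nabla v\|_{L^2(Y+(k',j))}, \tag{3.1}$$

where $I_k=\{k\}$ for $k<0$ and $I_k=\{-1,\dots,k\}$ for $k\ge0$.

Second, by Bogovskiĭ's lemma, a function in $L^2(Z_k)$ with zero mean is the divergence of a field in $H_0^1(Z_k)$, with a bound uniform in $k$.

Third, by Nečas' inequality, a distribution with gradient in $H^{-1}(D)$ lies in $L^2(D)$, and

$$\inf_{c\in\mathbb R}\|\pi-c\|_{L^2(D)}\le C\|\nabla\pi\|_{H^{-1}(D)} . \tag{3.2}$$

We apply this to the fluid part $D$ of two adjacent cells or layers. There it follows from the inequality on each cell and on a small fluid ball centred on the common face.

Let $\mathcal N$ be the space of horizontally $1$-periodic, solenoidal $H^1_{loc}$ fields which vanish on the solid and have zero flux $\langle v_d\rangle$. For $n\in\mathbb N\cup\{\infty\}$ let

$$\mathcal H_n=\{v\in\mathcal N:\ \nabla v\in L^2(Z),\ \nabla v=0\text{ for }|y_d|>n\},$$

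with the norm $\|\nabla v\|_{L^2}$.

Any $v\in\mathcal N$ can be split at the layer $Z_k$ as $v=v_k^-+v_k^+$, with $v_k^\pm\in\mathcal N$ and

$$\nabla v_k^+=0\ \text{ below }Z_k,\qquad\nabla v_k^-=0\ \text{ above }Z_k,\qquad\|\nabla v_k^\pm\|_k\le C_0\|\nabla v\|_k .$$

To see this, let $\chi(y_d)$ rise linearly from $0$ to $1$ across $Z_k$. Let $c=0$ if $k<0$, and let $c$ be the mean of $v$ on $Z_k$ if $k\ge0$. Then $c_d=0$, and $\operatorname{div}(\chi(v-c))=v_d\mathbf 1_{Z_k}$ has zero mean. Subtracting a Bogovskiĭ field from $\chi(v-c)$ gives $v_k^+$.

Define $\gamma_0$ by $e^{2\gamma_0}=1+1/C_0$.

**Proposition 7.** *(i) Let $\mathcal F$ be a linear form on $\mathcal H_n$ with $|\mathcal F(\varphi)|\le\sum_jc_j\|\nabla\varphi\|_j$, where $(c_j)$ is square summable. Let $v\in\mathcal H_n$ solve $\int\nabla v:\nabla\varphi=\mathcal F(\varphi)$ for all $\varphi\in\mathcal H_n$. Then, uniformly in $n$,*

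$$\|\nabla v\|_k\le C\sum_je^{-\gamma_0|k-j|}c_j .$$

*(ii) Let $v\in\mathcal N$ satisfy $\|\nabla v\|_k=O(e^{\gamma|k|})$ with $\gamma<\gamma_0$. If $\int\nabla v:\nabla\varphi=0$ for all $\varphi\in\mathcal H_n$ and all finite $n$, then $v=0$.*

**Proof.** (i) Suppose first that $c_i=1$ and all other $c_j$ vanish. Then $\|\nabla v\|_{L^2}\le1$. Put $E_k=\int_{y_d>k}|\nabla v|^2$. For $k>i$, testing with $v_k^+$ gives $E_{k+1}\le C_0(E_k-E_{k+1})$, that is, $E_{k+1}\le e^{-2\gamma_0}E_k$. For $k<i$ we test with $v_k^-$. This proves the claim in the special case.

In general, let $\psi\in\mathcal H_n$ represent the form $\varphi\mapsto\int_{Z_k}\nabla v:\nabla\varphi$. The special case applies to $\psi$, so

$$\|\nabla v\|_k^2=\mathcal F(\psi)\le C\|\nabla v\|_k\sum_jc_je^{-\gamma_0|k-j|}.$$

(ii) Put $E(n)=\int_{|y_d|<n}|\nabla v|^2$. Testing with $v_{-n-1}^+-v_n^+$ gives $E(n+1)\ge e^{2\gamma_0}E(n)$. This contradicts the growth assumption unless $E\equiv0$. ∎

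### 3.2 Proof of (B1)

If $F$, $g$ and $\lambda$ vanish, the mean traction equals $\sigma$ for all $y_d>0$. Integration by parts gives

$$\int_Z\nabla v:\nabla\varphi=\sigma\cdot\varphi(+\infty),\qquad\varphi\in\mathcal H_n,\ n<\infty. \tag{3.3}$$

Uniqueness of $v$ follows from Proposition 7(ii). The normal traction then determines $\pi$.

For existence, note that two operations on sequences are bounded for the norm $\sum e^{-\gamma|k|}|c_k|$. They are convolution with $e^{-\gamma_0|k|}$ and the summation $c_k\mapsto\sum_{|j|\le|k|+1}|c_j|$.

We first remove $\lambda$ and $b$. Put $b_k=b+\int_0^k\langle\lambda\rangle$. Let $\zeta_k$ be translates of a smooth field, supported in small fluid balls centred on $\{y_d=k\}$, with unit flux through these planes. The function $\lambda-\operatorname{div}\sum b_j\zeta_j$ has zero mean in every layer. Adding Bogovskiĭ fields to $\sum b_j\zeta_j$, we obtain $v_0$ with

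$$\operatorname{div}v_0=\lambda,\qquad\langle v_{0,d}\rangle(0)=b,\qquad|\nabla v_0|_\gamma\le C(|b|+|\lambda|_\gamma).$$

Now extend $g$ by zero, replace $v$ by $v-v_0$, and replace $F$ by

$$F-\nabla v_0+\Big(\sigma-\int_0^{y_d}g(y',s)\,ds\Big)\otimes e_d .$$

This reduces the problem to the case where $F$ is the only nonzero datum.

Let $v^j\in\mathcal H_\infty$ represent the form $\varphi\mapsto\int_{Z_j}F:\nabla\varphi$. By Proposition 7(i), the series $v=\sum_jv^j$ converges and

$$\|\nabla v\|_k\le C\sum_je^{-\gamma_0|k-j|}\|F\|_j . \tag{3.4}$$

De Rham's theorem provides a pressure $\pi$. The mean traction is constant in $y_d>0$. Its horizontal part vanishes, as one sees by testing with $\chi(y_d)e_i$, where $i<d$ and $\chi$ rises from $0$ to $1$ across $Z_0$. We choose the constant in $\pi$ so that the normal part vanishes too. Then $\int_{Z_0}\pi=\int_{Z_0}(\partial_dv_d-F_{dd})$. The bounds for $\pi$ and $v$ follow from (3.4) by applying (3.2) and (3.1) layer by layer. ∎

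### 3.3 Proof of (B2)

*Behaviour above the interface.* For $j<d$, let $\hat\beta^j\in\mathcal H_\infty$ represent the form $\varphi\mapsto\langle\varphi_j\rangle(0)$, which is bounded by $C\|\nabla\varphi\|_{-1}$. Its gradient decays exponentially. The field $(y_d)_+e_j+\hat\beta^j$ satisfies (3.3) with $\sigma=e_j$, so it equals $\beta^j$. Hence

$$\Lambda_{ij}=\langle\hat\beta_i^j\rangle(0)=\int\nabla\hat\beta^i:\nabla\hat\beta^j .$$

The forms $\langle\varphi_j\rangle(0)$ are linearly independent, already on solenoidal fields supported in a fluid ball centred on the interface. So $\Lambda$ is symmetric and positive definite.

Let $\Psi$ be a solenoidal field equal to $\zeta$ for $y_d<0$ and to $e_d$ for $y_d>1$. It is obtained from a cut-off and a Bogovskiĭ field in $Z_0$. Applying (3.4) to $\beta^d-\Psi$, with $F=-\nabla\Psi$, gives $\|\nabla\beta^d\|_k\le Ce^{-\gamma_0k_+}$. Since the mean traction vanishes, $\langle\beta^d\rangle=(m,1)$ for all $y_d\ge0$.

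The pressures $\omega^j$, $j\le d$, have zero horizontal mean in $y_d>0$. By (3.2) they decay exponentially there.

*Behaviour in the bed.* The field $v=\beta-w^\xi$ belongs to $\mathcal N$. In $y_d<0$ it solves the homogeneous Stokes system with pressure $\omega-\pi^\xi+\xi_dy_d$. For $\varphi\in\mathcal H_n$, $n<\infty$, we therefore have $\int\nabla v:\nabla\varphi_{-2}^-=0$, and so

$$\int\nabla v_{-2}^-:\nabla\varphi=\int_{Z_{-2}}\big(\nabla v_{-2}^-:\nabla\varphi-\nabla v:\nabla\varphi_{-2}^-\big).$$

The right-hand side is bounded by $C|a|\,\|\nabla\varphi\|_{-2}$. The two parts of Proposition 7 give $\|\nabla v\|_{-k}\le Ce^{-\gamma_0k}|a|$. With (3.1) and (3.2), this proves (2.8) for some constant $c(a)$ which is linear in $a$.

*Reciprocity.* It remains to show that $c(e_j,0,0)=-m_j$. Green's formula, with a piecewise linear cut-off in $y_d$, shows that

$$\int_{Z_k}\big[(\partial_d\beta^j-\omega^je_d)\cdot\beta^d-(\partial_d\beta^d-\omega^de_d)\cdot\beta^j\big]$$

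does not depend on $k$. By the estimates above, it tends to $m_j$ as $k\to+\infty$, and to $-c(e_j,0,0)$ as $k\to-\infty$. ∎

## 4 Proof of Theorem 1 via an exact two-scale system

From now on we measure lengths in units of $\varepsilon$ and times in units of $\varepsilon^2/\nu$. Thus $\varepsilon=\nu=1$ and $\ell\ge1$. For functions of $(x',t,y)$ we write $\nabla=\nabla_y$ and $\partial=\nabla_{x'}$.

### 4.1 The two-scale system

Differentiation of (2.2) gives, for any distribution $g$,

$$S(\nabla g)=(\nabla+\partial)Sg,\qquad S(\partial_tg)=\partial_tSg .$$

Put $v=Su$, $\pi=Sp$ and $F=S(u\otimes u)$. They are smooth in $(x',t)$ near $(x_0',t_0)$. In $Z\cap\{|y_d|<h\}$ they satisfy exactly

$$\begin{gathered}-\operatorname{div}(\nabla v-\pi I-F)=2(\partial\cdot\nabla)v+(\partial\cdot\partial)v-\partial_tv-\partial\pi-\partial\cdot F,\\ \operatorname{div}v=-\partial\cdot v .\end{gathered} \tag{4.1}$$

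### 4.2 Velocity and pressure estimates

**Proposition 8.** *The limit (2.3) exists. Put $\tilde\pi=\pi+T_d$. For every $\mu$ and $-h\le k<h$,*

$$\|D^\mu F\|_k\le C_\mu\,\ell^{-[\mu]}e^{\gamma|k|/2}q^2, \tag{4.2}$$

$$\|D^\mu v\|_{H^1(Z_k)}+\|D^\mu\tilde\pi\|_k+|D^\mu a|\le C_\mu\,\ell^{-[\mu]}e^{\gamma|k|/2}(q+q^2). \tag{4.3}$$

**Proof.** *Velocity.* Let $\mathbb E=\ell^{-d-1}\sum_{k'}\int ds$, where the sum runs over the columns of cells contained in $Q$ and the integral over the time interval of $Q$. Its total mass is bounded. Put $H_k(k',s)=\|u(s)\|_{H^1(Y+(k',k))}$. By (3.1), (2.4) and Minkowski's inequality,

$$(\mathbb EH_k^2)^{1/2}\le C\sum_{j\in I_k}e^{\gamma|j|/4}q\le Ce^{\gamma|k|/4}q .$$

Derivatives in $(x',t)$ fall on $\rho$, and $|D^\mu\rho|\le C\ell^{-[\mu]-d-1}$. Since $\nabla v=S(\nabla u)-\partial v$ and $H^1\subset L^4$, we get

$$\|D^\mu v\|_{H^1(Z_k)}\le C\ell^{-[\mu]}\mathbb EH_k,\qquad\|D^\mu F\|_k\le C\ell^{-[\mu]}\mathbb EH_k^2 .$$

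This proves (4.2) and the bounds for $v$ and $\bar u_d|_\Sigma$.

*Slow derivatives of the pressure.* The pressure itself is not controlled by $q$, but its differences are. For a test function $\theta(s)$ put $p_\theta=\int\theta p\,ds$. Then

$$\nabla p_\theta=\int\big(\theta\Delta u-\theta\operatorname{div}(u\otimes u)+\theta'u\big)\,ds .$$

Apply (3.2) on the cells with indices $(k',k)$ and $(k'+e_i,k)$, where $i<d$. On the fluid part of the first cell we obtain

$$\|p_\theta(\cdot+e_i)-p_\theta\|_{L^2}\le C\sum_{n'\in\{k',k'+e_i\}}\int(|\theta|+|\theta'|)\,(H_k+H_k^2)(n',s)\,ds . \tag{4.4}$$

Because $\rho$ contains a cell average, $\partial_i\rho=\rho_i(\cdot+e_i)-\rho_i$. Here $\rho_i$ is obtained from the formula for $\rho$ by freezing $z_i=-\frac12$, and it obeys the same bounds as $\rho$. Summation by parts gives

$$\partial_{x_i}\pi=\sum_{k'}\int\rho_i(x'-y'-k',t-s)\,\big[p(y+k'+e_i,s)-p(y+k',s)\big]\,ds .$$

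All cells in this sum lie in $Q$. Each $D^\mu\rho_i$ is the product of a function of space and a function of time. Taking the latter as $\theta$ in (4.4), we find

$$\|D^\mu\partial\pi\|_k\le C\ell^{-[\mu]}\,\mathbb E(H_k+H_k^2). \tag{4.5}$$

*The pressure in the strip.* The right-hand side of the first equation in (4.1), and its derivatives $D^\mu$, are now bounded in $L^2(Z_k)$ by the right-hand side of (4.3). The equation therefore bounds $\nabla D^\mu\pi$ in $H^{-1}$ of any two adjacent layers. Let $\pi_0$ be the mean of $\pi$ over $Z_0$. Applying (3.2) layer by layer, we see that $\pi-\pi_0$ satisfies (4.3).

*The traction.* For $0<y_d<1$ put $\mathcal T(y_d)=\langle(\nabla v-\pi I-F)e_d\rangle$. This is the average which appears in (2.3). By (4.1), its derivative in $y_d$ is minus the horizontal mean of the right-hand side. Hence $\mathcal T\in H^1(0,1)$, the limit $T=\mathcal T(0+)$ exists, and

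$$\Big|D^\mu\Big(T-\int_0^1\mathcal T\Big)\Big|\le C\ell^{-[\mu]}(q+q^2).$$

Since $\int_0^1\mathcal T=\int_{Z_0}(\nabla v-F)e_d-\pi_0e_d$, the same bound holds for $D^\mu(T+\pi_0e_d)$. This controls $T'$ and $\tilde\pi=(\pi-\pi_0)+(T_d+\pi_0)$. Finally, $\partial T_d=\partial(T_d+\pi_0)-\partial\pi_0$, and the last term is controlled by (4.5). ∎

### 4.3 Incremental accuracy correction

Let $\chi(y_d)$ be a smooth cut-off supported in $(-h,h)$ and equal to $1$ for $|y_d|\le h-1$, with derivatives bounded independently of $h$. Put $W=\chi\,(v,\tilde\pi)$.

The pair $(v,\tilde\pi)$ has mean traction $T'$ and flux $\bar u_d$ at the interface. Moreover $-\partial\pi=-\partial\tilde\pi+\partial T_d$. By (4.1) and the uniqueness in (B1),

$$W=B_0a+\mathcal MW+R . \tag{4.6}$$

Here $R$ solves (2.7) with matrix field $\chi F$, with $\sigma=0$ and $b=0$, and with

$$g=-\chi\,\partial\cdot F-\chi'\,(2\partial_{y_d}v-\tilde\pi e_d-Fe_d)-\chi''v-(1-\chi)\,\partial T_d,\qquad\lambda=\chi'v_d .$$

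The terms containing $\chi'$, $\chi''$ or $1-\chi$ are supported in $|y_d|\ge h-1$. Proposition 8 and (B1) therefore give

$$\|D^\mu W\|_X+|D^\mu a|\le C_\mu\ell^{-[\mu]}(q+q^2),\qquad\|D^\mu R\|_X\le C_\mu\big(q^2+e^{-\gamma h/2}q\big). \tag{4.7}$$

Substituting (4.6) into itself $N$ times, we obtain

$$W=\sum_{n=0}^N\mathcal M^nB_0a+\sum_{n=0}^N\mathcal M^nR+\mathcal M^{N+1}W .$$

Every term of $\mathcal M^n$ carries a derivative $D^\mu$ with $[\mu]\ge n$. By (2.10), the first sum equals $\sum_{[\mu]\le N}B_\mu D^\mu a$ plus finitely many terms with $[\mu]>N$. By (4.7), these terms and $\mathcal M^{N+1}W$ are bounded by $C\ell^{-N-1}(q+q^2)$. The second sum is bounded by $C(q^2+e^{-\gamma h/2}q)$. This proves (2.14).

Now take $N=0$. The horizontal mean of the trace on $\{y_d=0\}$ gives (2.15). Restriction to $Z_{-k}$, together with (2.8) for $\xi=-\Gamma$ and the bound $|a|\le C(q+q^2)$, gives (2.16). ∎

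### 4.4 Darcy's law inside the bed

For completeness we record the interior counterpart of Theorem 1. In this subsection only, $\rho$ and $S$ are defined by the same formulas in all $d$ space variables, with $\rho$ normalized to have integral one.

**Proposition 9.** *Let $(u,p)$ be a weak solution in a box $\{|x-x_0|_\infty<4\ell,\ |t-t_0|<\ell^2\}$ contained in the bed. Let $q^2$ be the mean of $|\nabla u|^2$ on this box, and put $P=|Y_F|^{-1}\rho*(p\mathbf 1_{E_F})$. Then $\operatorname{div}\bar u=0$ and*

$$|\bar u+K\nabla P|\le C(q/\ell+q^2)\quad\text{at }(x_0,t_0).$$

**Proof.** System (4.1) now holds in the periodic cell, with $\partial=\nabla_x$. We have $\bar u=\int_Yv$, and $P$ is the mean of $\pi$ over $Y_F$. The first three steps of the proof of Proposition 8 give (4.2) for $F$, and (4.3) for $v$ and $\pi-P$, without the exponential factors. Testing (4.1) with $w^\xi$, $|\xi|=1$, yields

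$$\int\nabla v:\nabla w^\xi=-\partial P\cdot K\xi+O(q/\ell+q^2).$$

Testing the cell problem with $v$ shows that the same integral equals $\xi\cdot\bar u+\int\pi^\xi\operatorname{div}v=\xi\cdot\bar u+O(q/\ell)$. Comparing the two gives the estimate, and $\operatorname{div}\bar u=\rho*\operatorname{div}u=0$. ∎

## 5 Global energy estimates and proof of Theorems 2 and 3

We keep $\varepsilon=\nu=1$, so that $\mathrm{Re}_p=U$. Integrals and norms over the channel are taken per unit horizontal area. Put $A=|V|+|f|$, and note that $A\le\min(U,U_*)$.

The total dissipation cannot be used directly, since the filtration alone contributes an amount of order $V^2h$. We first subtract an exact laminar flow.

### 5.1 The laminar infiltration flow

**Proposition 10.** *Let $A$ be smaller than a constant independent of $h$. There is a steady Navier–Stokes flow $\Phi$ in $Z\cap\{|y_d|<h\}$, with force $f\mathbf 1_{y_d<0}$ and periodic pressure, which equals $V\zeta$ at the bottom and a constant $\Phi_h+Ve_d$ at the top, with $\Phi_h$ horizontal. It satisfies*

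$$\|\nabla\Phi\|_k\le CAe^{-\gamma k_+},\qquad\sup_{y_d}\langle|\Phi|^2\rangle\le CA^2, \tag{5.1}$$

$$\langle\partial_d\Phi'-\Phi_d\Phi'\rangle=-V\Phi_h\quad\text{for }0<y_d<h . \tag{5.2}$$

**Proof.** With $\Psi$ as in Section 3.3, we seek $\Phi\in V\Psi+\mathcal H_h$ such that

$$\int_{|y_d|<h}\big(\nabla\Phi:\nabla\varphi+(\Phi\cdot\nabla\Phi)\cdot\varphi\big)=\int_{y_d<0}f\cdot\varphi,\qquad\varphi\in\mathcal H_h .$$

Put $\|\Phi\|_*=\max_{-h\le k<h}e^{\gamma k_+}\|\nabla\Phi\|_k$. By (3.1), $\|\Phi\|_{L^4(Z_k)}\le C\|\Phi\|_*$. Using (3.1) again for $\varphi$, we get

$$\Big|\int(\Phi_1\cdot\nabla\Phi_2)\cdot\varphi\Big|\le C\|\Phi_1\|_*\|\Phi_2\|_*\sum_je^{-\gamma j_+}\|\nabla\varphi\|_j .$$

The terms containing $V\nabla\Psi$ and $f$ satisfy the same bound with the factor $CA$. Since $\sum_je^{-\gamma_0|k-j|}e^{-\gamma j_+}\le Ce^{-\gamma k_+}$, Proposition 7(i) shows that the Picard iteration is a contraction on a ball $\|\Phi\|_*\le CA$. This gives (5.1).

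Testing with $\theta(y_d)e_i$, where $i<d$, $\theta=0$ for $y_d\le0$ and $\theta=1$ for $y_d\ge h$, gives (5.2). ∎

**Corollary 11.** *Let $f=0$. On each layer in $|y_d|<h-1$,*

$$\|\Phi-V\beta^d\|_{H^1(Z_k)}\le C_k\big(V^2+e^{-\gamma h/2}|V|\big). \tag{5.3}$$

*For small $|V|$ and large $h$, the left-hand side of (2.14) for $u=\Phi$ is at least $cq^2$, with $c>0$ independent of $N$ and $\ell$.*

**Proof.** We have $S\Phi=\Phi$, $a=(-V\Phi_h,V,0)$ and $q\le C|V|$. Theorem 1 with $\ell\to\infty$ gives (5.3).

Next, $\beta^d\cdot\nabla\beta^d$ does not vanish identically. Otherwise $\beta^d$ would be constant along its streamlines. By interior regularity it tends uniformly to $(m,1)$ as $y_d\to\infty$, so it would equal $(m,1)$ for large $y_d$. By analyticity it would then be constant in $Z$, contrary to the no-slip condition.

Choose $\varphi\in C_c^\infty(Z)$ with $\int(\beta^d\cdot\nabla\beta^d)\cdot\varphi=2$. By (5.3), $\int(\Phi\cdot\nabla\Phi)\cdot\varphi\ge V^2$ for small $|V|$ and large $h$. Since $a$ is constant, the difference in (2.14) solves the Stokes system with force $-\Phi\cdot\nabla\Phi$. Testing that system with $\varphi$ bounds the norm of the difference below by $cV^2$. ∎

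By (3.1) and (5.1), every $L$-periodic field $\varphi$ which vanishes on the solid satisfies

$$\Big|\int(\varphi\cdot\nabla\Phi)\cdot\varphi\Big|\le CA\|\nabla\varphi\|^2 . \tag{5.4}$$

We choose $c_0\le1$ so small that Proposition 10 applies and $CA\le\frac18$ in (5.4).

### 5.2 The energy inequality

Put $U_1=U_h-\Phi_h$ and $U_0=|U_h|+A$, so that $|U_1|\le CU_0$. With a small constant $c_1$, define

$$\delta=\min\Big(\frac h2,\frac{c_1}{U_0}\Big),\qquad\theta(y_d)=\Big(1-\frac{h-y_d}\delta\Big)_+,\qquad\Theta=\theta\,U_1 .$$

We use (2.6) with $\Xi=\Phi+\Theta$. Write $\tilde u=u-\Phi$, so that $z=\tilde u-\Theta$. By the equation for $\Phi$, the space integral in (2.6) equals

$$\mathcal I=\int\big(\nabla\tilde u:\nabla z+(\tilde u\cdot\nabla\Phi)\cdot z+(u\cdot\nabla\Theta)\cdot z\big)-\int_{y_d>0}f\cdot z . \tag{5.5}$$

On the support of $\theta$ we have $\|z\|\le\delta\|\nabla z\|$. By (5.1), we also have $\|\Phi\|\le CA\delta^{1/2}$ and $\|\nabla\Phi\|\le CA\delta^{-1/2}$ there. Therefore

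$$\Big|\int\nabla\Theta:\nabla z\Big|\le CU_0\delta^{-1/2}\|\nabla z\|,\qquad\Big|\int(z\cdot\nabla\Theta)\cdot z\Big|\le CU_0\delta\|\nabla z\|^2,$$

$$\Big|\int(\Theta\cdot\nabla\Phi+\Phi\cdot\nabla\Theta)\cdot z\Big|\le CU_0^2\delta^{1/2}\|\nabla z\| .$$

Also $\Theta\cdot\nabla\Theta=0$. Using (5.4) and $U_0\delta\le c_1$, we obtain

$$\mathcal I\ge\tfrac12\|\nabla z\|^2-CU_0^2/\delta-\int_{y_d>0}f\cdot z . \tag{5.6}$$

By Galerkin's method [23], this estimate yields Leray–Hopf solutions for all finite-energy solenoidal initial data compatible with the normal boundary values.

Together with (2.6) and Poincaré's inequality, it also shows that $\|z(t)\|$ and $\int_t^{t+1}\|\nabla z\|^2$ are bounded in $t$ for each solution. Hence the means used below are finite, and they are unchanged by convolution with $\rho$. We set

$$\mathcal D=[\![\,\|\nabla\tilde u\|^2\,]\!].$$

### 5.3 Proof of Theorem 2

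*The mean stress.* For $0<y_d<h$ let $J=\langle\partial_du'-u_du'\rangle$. The horizontal mean of the momentum equation is

$$\partial_t\langle u'\rangle-\partial_dJ=f . \tag{5.7}$$

Test it with $\theta-y_d/h$ and take the long-time mean. By the definition of $\tau$,

$$\Big[\!\!\Big[\int_0^h\theta'J\Big]\!\!\Big]=\tau-f\int_0^h(1-\theta). \tag{5.8}$$

If instead we mollify (5.7) in time and integrate it against $1-y_d/h$, we obtain $[\![T']\!]=\tau$.

*The dissipation.* By (5.2),

$$\langle\partial_d\tilde u'-u_d\tilde u'-\tilde u_d\Phi'\rangle=J+V\Phi_h . \tag{5.9}$$

Insert $z=\tilde u-\Theta$ in the first integral of (5.5). We have $\langle u_d\rangle=V$. Since $\tilde u_d=0$ at the top, we also have $\int(\tilde u\cdot\nabla\Phi)\cdot\Theta=-\int(\tilde u\cdot\nabla\Theta)\cdot\Phi$. Hence

$$\mathcal I=\|\nabla\tilde u\|^2+\int(\tilde u\cdot\nabla\Phi)\cdot\tilde u-U_1\cdot\int_0^h\theta'(J+V\Phi_h)-\tfrac12V|U_1|^2-\int_{y_d>0}f\cdot z .$$

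Inequality (2.6) gives $[\![\mathcal I]\!]\le0$. The mean of the last term is at most $Ch|f|U$ in absolute value, by the definition of $U_b$. With (5.4), (5.8) and $U\le1$, we conclude that

$$\mathcal D\le C\big(U(|\tau|+h|f|)+|V|U^2\big)\le CUU_* . \tag{5.10}$$

This bound is linear in the stress, which is why the inertial remainder is small relative to the slip.

*Conclusion.* In (2.4) write $u=\Phi+\tilde u$. Thanks to the exponential weight, $\Phi$ contributes at most $CA^2$. Therefore

$$[\![q^2]\!]\le C(\mathcal D+A^2)\le CUU_*,\qquad[\![q]\!]\le C\sqrt{UU_*} . \tag{5.11}$$

By (3.1), $|\langle\tilde u\rangle(y_d)|\le C\sqrt h\,\|\nabla\tilde u\|$ for $0\le y_d\le h$. Hence

$$U\le C(\sqrt{h\mathcal D}+A)\le C(\sqrt{hUU_*}+U_*),$$

and so $U\le ChU_*$. It follows that

$$e^{-\gamma h/2}\sqrt{UU_*}\le Ce^{-\gamma h/4}U_* .$$

Together with (5.11), this proves (2.17).

Finally, take the mean of the expression in (2.15). On $\Sigma$ we have $[\![\bar u']\!]=U_s$, $[\![\bar u_d]\!]=V$ and $[\![T']\!]=\tau$. The pressure in (2.1) is the periodic pressure minus $f\cdot x$, so $[\![\nabla'T_d]\!]=f$. None of these means depends on $\ell$. Letting $\ell\to\infty$ in (2.17) gives (2.18). ∎

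### 5.4 Proof of Theorem 3

Now $f=0$, so $U_0=U$ and $1/\delta\le C(U+1/h)$. From (5.6), $[\![\mathcal I]\!]\le0$ and $\|\nabla\Theta\|^2\le CU^2/\delta$ we get

$$\mathcal D\le CU^2/\delta\le CU^2(U+1/h). \tag{5.12}$$

On the support of $\theta$ we have $\langle|\tilde u|^2\rangle\le2|U_1|^2+2\delta\|\nabla\tilde u\|^2$. Therefore (5.8), (5.9) and (5.1) give

$$|\tau|\le(\mathcal D/\delta)^{1/2}+C(U^2+\delta\mathcal D)\le CU(U+1/h).$$

This is the bound on the stress. Inserting it in (2.18) gives the first estimate in (2.19).

By (3.1) and the trace inequality, $[\![\,|\tilde u|^2|_\Sigma]\!]\le C\mathcal D$. The second estimate in (2.19) now follows from (5.12) and from (5.3) with $k=0$. ∎
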